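\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\overline{\mathcal{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bX}{\bar X}
\newcommand{\bV}{\bar V}
\newcommand{\bg}{\bar g}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\dv}{div}

\title{Convergence of the material point method\\ for nonlinear elastodynamics}
\author{Claude}
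\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the explicit material point method, with lumped masses, B-spline shape functions and any blend of the PIC and FLIP updates, for a periodic hyperelastic medium in dimension at most three. We prove that it converges, with a rate, to smooth solutions of nonlinear elastodynamics when the number of particles per cell grows like a suitable power of the resolution. Deformations may be large, and the stored energy need not be convex. We also show that a bounded number of particles per cell is not enough, and that very small time steps lead to a viscous limit. The proof treats the exchange between particles and grid as a strong short-range alignment of velocities, and uses its dissipation in a modulated energy estimate.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Material point method, particle-in-cell, modulated energy, nonlinear elasticity.

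\noindent\textbf{\textit{Mathematics Subject Classification (2020):}} 65M75, 65M12, 65M15, 74B20.

\section{Introduction}

This article deals with the following scheme on the torus $\T^d=\R^d/\Z^d$, where $d\in\{1,2,3\}$. At time $t_n=n\tau$, each particle $p$ has a position $x_p^n$, a velocity $v_p^n$ and a deformation gradient $F_p^n$. One first computes, at each node $i$ of a fixed grid,
\begin{equation}\label{eq:p2g}
\left\{\begin{array}{ll}
m_i^n=\delta^d\ds\sum_pN_i(x_p^n), & m_i^n\,u_i^n=\delta^d\ds\sum_pN_i(x_p^n)\,v_p^n,\\[5mm]
m_i^n\,\gamma_i^n=-\delta^d\ds\sum_pP(F_p^n)\,(F_p^n)^T\,\nabla N_i(x_p^n),\qquad & \hat u_i^n=u_i^n+\tau\gamma_i^n.
\end{array}\right.
\end{equation}
Writing $z_h:=\sum_iz_iN_i$ for any nodal vector $z=(z_i)_i$, one then updates the particles:
\begin{equation}\label{eq:g2p}
\left\{\begin{array}{l}
x_p^{n+1}=x_p^n+\tau\,\hat u_h^n(x_p^n),\qquad F_p^{n+1}=\big(I+\tau\nabla\hat u_h^n(x_p^n)\big)F_p^n,\\[2mm]
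v_p^{n+1}=\alpha\,\hat u_h^n(x_p^n)+(1-\alpha)\big(v_p^n+\tau\gamma_h^n(x_p^n)\big).
\end{array}\right.
\end{equation}
This is the material point method (MPM) of Sulsky, Chen and Schreyer \cite{SCS}, with lumped masses and with the spline shape functions of \cite{SKB}. The parameter $\alpha\in[0,1]$ interpolates between the PIC update of Harlow \cite{HAR}, for $\alpha=1$, and the FLIP update of Brackbill and Ruppel \cite{BR}, for $\alpha=0$. Intermediate values are common \cite{ZB,STO}.

The notation is as follows. The grid size $h$ and the particle spacing $\delta$ are inverses of integers. The reference density is $1$, and the particles are labelled by the points $a_p\in\T^d$ of a translate of $\delta\Z^d$. The stress is $P=DW$, where the stored energy $W$ is a $C^\infty$ function on the matrices with positive determinant. The shape function $N_i$ is the periodization of $B(x/h-i)$, where $B$ is the centered tensor-product B-spline of degree $r\geq2$. Thus $B$ is even, nonnegative and compactly supported, it lies in $W^{r,\infty}$, and
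\[
\sum_iN_i=1,\qquad\int B(y)\md y=1,\qquad\int B(y)\,y\otimes y\md y=\sigma I,\qquad\sigma:=\frac{r+1}{12}.
\]

The scheme is meant to approximate a motion $Y(t,a)$ governed by
\begin{equation}\label{eq:elasto}
\partial_t^2Y=\dv P(\nabla Y).
\end{equation}
It has been a standard tool for large deformations in engineering and computer graphics for three decades, see the survey \cite{DV}. Yet the evidence for its convergence is numerical or formal. We know of no convergence theorem for a nonlinear problem in which particles move through the grid, in any dimension. Our purpose is to prove one.

A formal computation shows what to expect. Regard position and velocity as functions $X(a)$ and $V(a)$ of the label, and replace the sums over $p$ by integrals. The round trip from the particles to the grid and back becomes the averaging operator
\begin{equation}\label{eq:S}
\cS V(a):=\int\Psi(a,a')\,V(a')\md a',\qquad\Psi(a,a'):=\sum_i\frac{N_i(X(a))\,N_i(X(a'))}{\int N_i\circ X}.
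\end{equation}
With a superscript $+$ for the next time level, the velocity update reads
\begin{equation}\label{eq:align}
\frac{V^+-V}{\tau}(a)=\cS\big[\dv P(\nabla X)\big](a)+\frac{\nu}{h^2}\int\Psi(a,a')\big(V(a')-V(a)\big)\md a',\qquad\nu:=\frac{\alpha h^2}{\tau}.
\end{equation}
The kernel $\Psi$ is symmetric and nonnegative, and its range is of order $h$. The last term is therefore a strong local alignment of velocities. A Taylor expansion, carried out in Section \ref{sec:approx}, turns it into a diffusion. If $\nu\to\nu_0$, the expected limit is
\begin{equation}\label{eq:lim}
\partial_t^2Y=\dv P(\nabla Y)+\sigma\nu_0\dv\big(\nabla\partial_tY\,(\nabla Y^T\nabla Y)^{-1}\big),
\end{equation}
which is \eqref{eq:elasto} when $\nu_0=0$.

Our approach comes from the work of Crevat \cite{CRE} on FitzHugh--Nagumo neural networks. There, membrane potentials interact through a term with the same form and scaling as the one in \eqref{eq:align}, and the limit is a reaction-diffusion system. His argument uses a modulated energy in which the singular term has a sign, by symmetry of the kernel. The nonlocal operator is compared with a diffusion only on the regular limit solution. The modulated energy itself goes back to Dafermos \cite{DAF79}, DiPerna \cite{DIP} and Brenier \cite{BRE}, and it was applied to strong local alignment in \cite{FK}. We borrow two further tools. One is the use of G\aa rding's inequality for energies that are only rank-one convex \cite{DAF86}. The other is Strang's device \cite{STR} of comparing a scheme with a corrected solution.

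Our problem differs from that of \cite{CRE} in two ways. First, neurons do not move, and their density is assumed to converge faster than the square of the interaction range. Here the kernel depends on the unknown, and the density error is as large as the error that we want to bound. Second, the time step is explicit and may be of order $h$, so that it can create energy at the grid scale. We handle both points by keeping the dissipation of the \emph{modulated} velocity, instead of only using its sign. The same dissipation provides the Lipschitz bound needed for quadratic splines in dimension three.

Earlier analyses of MPM address single sources of error. The energy balance is studied in \cite{BSB,BAR}, the quadrature error in \cite{SKB}, the filtering effect of the PIC update in \cite{HN}, and time step restrictions in \cite{BER,BS}. Convergence theorems are available for other particle methods. We mention \cite{CR} for particle-in-cell approximations of the Vlasov--Poisson system, and \cite{OEL,FW,GSW} for smoothed particle hydrodynamics. In the schemes treated there, each particle moves with its own velocity and carries no deformation gradient.

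\paragraph{Outline of the paper.} Section \ref{sec:main} gives the setting and the results. Section \ref{sec:apriori} contains the estimates on the operator $\cS$ and on the quadrature. The modulated energy estimate and the proof of the theorem occupy Section \ref{sec:proof}. The corrected solution is built in Section \ref{sec:approx}.

\section{Main result}\label{sec:main}

A \emph{deformation} is a $C^1$ map $X:\R^d\to\R^d$ such that $X(a)-a$ is $\Z^d$-periodic. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\T^d)$. We also set $Q[g]:=\delta^d\sum_pg(a_p)$.

\subsection{Extension of the scheme to all material points}

Given a motion $Y$, we start the scheme from
\begin{equation}\label{eq:init}
x_p^0=Y(0,a_p),\qquad v_p^0=\partial_tY(0,a_p),\qquad F_p^0=\nabla Y(0,a_p).
\end{equation}
Step $n$ is well defined if all the masses $m_i^n$ are positive. As long as this holds, we let the grid fields carry every material point. That is, we set $X^0:=Y(0,\cdot)$, $V^0:=\partial_tY(0,\cdot)$ and
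\begin{equation}\label{eq:ext}
X^{n+1}:=X^n+\tau\,\hat u_h^n\circ X^n,\qquad V^{n+1}:=(1-\alpha)V^n+(\alpha u_h^n+\tau\gamma_h^n)\circ X^n.
\end{equation}
The shape functions are $C^1$, so induction and the chain rule give
\begin{equation}\label{eq:sample}
x_p^n=X^n(a_p),\qquad v_p^n=V^n(a_p),\qquad F_p^n=\nabla X^n(a_p).
\end{equation}
In particular, the matrices $F_p^n$ are samples of an exact gradient. This is what allows us to do without convexity.

\subsection{Solutions of the limit system}

\begin{defi}\label{def:sol}
Let $\nu_0\geq0$ and $T>0$. A regular solution of \eqref{eq:lim} is a solution $Y\in C^\infty([0,T]\times\R^d)$ such that each $Y(t,\cdot)$ is a deformation with $\det\nabla Y>0$, and such that, for some $\lambda_0>0$,
\begin{equation}\label{eq:LH}
D^2W(\nabla Y(t,a))[\xi\otimes\eta,\xi\otimes\eta]\geq\lambda_0|\xi|^2|\eta|^2\qquad\text{for all }t,\,a,\,\xi,\,\eta.
\end{equation}
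\end{defi}

Condition \eqref{eq:LH} is the Legendre--Hadamard condition, under which \eqref{eq:elasto} is hyperbolic and locally well posed \cite{HKM}. Each $Y(t,\cdot)$ is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism.

We shall compare the scheme with a small correction of $Y$. Its definition involves a version of $\cS$ from which the grid has been removed. Put $B_h*\phi:=\int B(y)\,\phi(\cdot-hy)\md y$. Given a deformation $\bX$ which is a smooth diffeomorphism, and a smooth periodic function $\varphi$, we set
\begin{equation}\label{eq:Sbar}
\bar\rho:=\frac1{\det\nabla\bX}\circ\bX^{-1},\qquad\phi:=\varphi\circ\bX^{-1},\qquad\tilde\phi:=\frac{B_h*(\bar\rho\phi)}{B_h*\bar\rho},\qquad\bS\varphi:=(B_h*\tilde\phi)\circ\bX.
\end{equation}

\begin{prop}\label{prop:approx}
Let $Y$ be a regular solution of \eqref{eq:lim}, and let $C_0\geq1$ and $\kappa\in(0,1]$. Suppose that $h$ is small, $\tau\leq h$ and $|\nu-\nu_0|\leq C_0h^\kappa$. Then there is a smooth pair $(\bX,\bV)$, equal to $(Y,\partial_tY)$ at $t=0$, such that $\bX-Y$ and $\bV$ are periodic and, for every $k$,
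\begin{equation}\label{eq:close}
\|\bX-Y\|_{C^k}+\|\bV-\partial_tY\|_{C^k}\leq C_k\big(h^2+\tau+|\nu-\nu_0|\big).
\end{equation}
Moreover, with $\bg:=\dv P(\nabla\bX)$, we have for $0\leq t\leq T-\tau$
\begin{equation}\label{eq:approx}
\left\{\begin{array}{l}
\bX(t+\tau)=\big[\bX+\tau\,\bS(\bV+\tau\bg)\big](t)+O(\tau h^r),\\[2mm]
\bV(t+\tau)=\big[(1-\alpha)\bV+\bS(\alpha\bV+\tau\bg)\big](t)+O(\tau h^r),
\end{array}\right.
\end{equation}
where the remainders are measured in $C^1(\T^d)$. The constants do not depend on $h$, $\tau$ or $\alpha$.
\end{prop}

The proof is given in Section \ref{sec:approx}.

\subsection{Main result}

The error of the scheme is measured by
\[
\mathrm{Err}:=\max_{t_n\leq T}\Big(\delta^d\sum_p\big[|x_p^n-Y(t_n,a_p)|^2+|v_p^n-\partial_tY(t_n,a_p)|^2+|F_p^n-\nabla Y(t_n,a_p)|^2\big]\Big)^{1/2}.
\]
Recall that $\nu=\alpha h^2/\tau$. The particle spacing enters through
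\[
\theta:=\Big(\frac\delta h\Big)^{r-1},\qquad q:=\frac{h+\nu}{h^2}\,\theta.
\]

\begin{thm}\label{thm:main}
Let $r\geq2$, and let $Y$ be a regular solution of \eqref{eq:lim} on $[0,T]$, with $\nu_0\geq0$. There exists $c>0$ such that, for all $C_0\geq1$ and $\kappa\in(0,1]$, one can find $h_0>0$ and $C>0$ with the following property. Let $h\leq h_0$ and $\alpha\in[0,1]$, and assume that
\begin{gather}
\tau\leq c\sqrt\alpha\,h+C_0h^2,\qquad|\nu-\nu_0|\leq C_0h^\kappa,\label{hyp:cfl}\\
q\leq C_0\,h^{\kappa+d/2}\,(h+\sqrt\nu).\label{hyp:q}
\end{gather}
If $(d,r)=(3,2)$, assume also that $\tau\leq C_0\alpha h$. Then the scheme \eqref{eq:p2g}--\eqref{eq:g2p} with data \eqref{eq:init} is well defined up to time $T$, and
\begin{equation}\label{eq:rate}
\mathrm{Err}\leq C\big(h^2+\tau+|\nu-\nu_0|+q\big).
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:proof}. Three regimes follow by direct substitution.

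\begin{cor}\label{cor:main}
Let $Y$ and $c$ be as in Theorem \ref{thm:main}, let $\kappa\in(0,1]$, and let $h\to0$.
\begin{enumerate}
\item Let $\nu_0=0$. Fix $\alpha\in(0,1]$ and $0<c'\leq c\sqrt\alpha$. If $\tau=c'h$ and $\theta\leq h^{\kappa+(d+3)/2}$, then $\mathrm{Err}=O(h)$.
\item Let $\nu_0=0$, $\alpha=0$ and $r\geq d\geq2$. If $\tau=O(h^2)$ and $\theta\leq h^{\kappa+2+d/2}$, then $\mathrm{Err}=O(h^2)$.
\item Let $\nu_0>0$ and fix $\alpha\in(0,1]$. If $\tau=\alpha h^2/\nu_0$ and $\theta\leq h^4$, then $\mathrm{Err}=O(h^2)$.
\end{enumerate}
\end{cor}

The third case identifies the numerical viscosity of the PIC update: with such time steps, the scheme solves \eqref{eq:lim} rather than \eqref{eq:elasto}. In all three cases, any prescribed growth $(h/\delta)^d\geq h^{-\beta}$, $\beta>0$, of the number of particles per cell is sufficient once the degree $r$ is large enough. Some growth is needed whatever the degree, in agreement with the quadrature analysis of \cite{SKB}.

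\begin{prop}\label{prop:neg}
Let $d=1$, $r\geq2$, $W''(1)>0$, $W'(1)\neq0$ and $Y(t,a)=a$. Fix $c'>0$ and an integer $j\geq1$. Take $1/h$ even, $\tau=c'h$ and $h/\delta=j+\frac12$. For a suitable translate of the particle lattice, $\mathrm{Err}$ does not tend to $0$ with $h$.
\end{prop}

This is proved in Appendix \ref{app:neg}.

\begin{rmk}
We do not claim that the exponent in \eqref{hyp:q} is optimal. Free boundaries, shocks, plasticity, multilinear shape functions and the affine transfer of \cite{APIC} are not covered.
\end{rmk}

\section{\textit{A priori} estimates for the scheme}\label{sec:apriori}

From now on we work under the assumptions of Theorem \ref{thm:main}, with $c\leq\frac12$ and $h$ small. Then $\tau\leq h$, $\delta\leq h$, and $\nu$ is bounded. The pair $(\bX,\bV)$ is that of Proposition \ref{prop:approx}. The letter $C$ stands for constants that depend only on $Y,W,T,r,\nu_0,\kappa$ and $C_0$.

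A \emph{cell} is one of the cubes of side $h$ on which all the $N_i$ are polynomials. Equivalence of norms on each cell gives the inverse inequalities
\begin{equation}\label{eq:inv}
h\|\nabla z_h\|\leq C\|z_h\|,\qquad h^{j-1}\|\nabla^jz_h\|_\infty\leq C\|\nabla z_h\|_\infty\leq Ch^{-d/2}\|\nabla z_h\|,\quad1\leq j\leq r.
\end{equation}
We also need the following classical facts, whose proof is recalled in Appendix \ref{app:spline}.

\begin{lem}\label{lem:spline}
\begin{enumerate}
\item Let $\cA\phi:=\sum_i\phi(ih)N_i-B_h*\phi$. For $\phi$ in a bounded subset of $C^{r+2}(\T^d)$, we have $\|\cA\phi\|_\infty+h\|\nabla\cA\phi\|_\infty=O(h^{r+1})$, and the mean of $\cA\phi$ on each cell is $O(h^{r+2})$.
\item Let $g\in W^{r-1,\infty}(\T^d)$. Then $Q[|g|^2]^{1/2}\leq C\|g\|+C\delta^{r-1}\|\nabla^{r-1}g\|_\infty$. If $g$ is supported in a ball of radius $O(h)$, then $|Q[g]-\int g|\leq Ch^d\delta^{r-1}\|\nabla^{r-1}g\|_\infty$.
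\end{enumerate}
\end{lem}

In this section the time $t$ is fixed and omitted. We call a deformation $X$ \emph{admissible} if
\[
\|\nabla X-\nabla\bX\|_\infty\leq\mu.
\]
Here $\mu>0$ is a small number depending only on $Y$ and $W$, and $h$ is so small that $\|\nabla\bX-\nabla Y\|_\infty\leq\mu$. We choose $\mu$ so that the determinant has a positive lower bound within distance $3\mu$ of the range of $\nabla Y$. We also require that admissible deformations be bi-Lipschitz diffeomorphisms, with constants depending only on $Y$. One more condition on $\mu$ appears in Subsection \ref{sec:def}.

Let $X$ be admissible, and set
\[
\rho:=\frac1{\det\nabla X}\circ X^{-1},\qquad M_i:=\int N_i(X)\md a=\int N_i\,\rho\md x.
\]
Each $M_i$ is comparable with $h^d$. We equip nodal vectors with the scalar product $(z,z')_M:=\sum_iM_i\,z_i\cdot z_i'$, and define an operator $G$ and its adjoint by
\[
Gz:=z_h\circ X,\qquad(G^*w)_i=\frac1{M_i}\int N_i(X)\,w\md a.
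\]
By Jensen's inequality and \eqref{eq:inv},
\begin{equation}\label{eq:G}
\|Gz\|\leq\|z\|_M,\qquad h\|\nabla Gz\|\leq C\|z\|_M,\qquad\max_i|z_i|\leq Ch^{-d/2}\|z\|_M.
\end{equation}
The operator \eqref{eq:S} is $\cS=GG^*$, so $0\leq\cS\leq1$ on $L^2$. With $w_i:=(G^*w)_i$, its dissipation is
\[
\cD(w):=\langle w,(1-\cS)w\rangle=\frac12\iint\Psi(a,a')\,|w(a)-w(a')|^2\md a\md a'=\sum_i\int N_i(X)\,|w-w_i|^2\md a.
\]

\begin{lem}\label{lem:dissip}
If $X$ is admissible, then
\[
\|w-\cS w\|^2\leq\cD(w),\qquad h^2\|\nabla\cS w\|^2\leq C\,\cD(w),\qquad\cD(w)\leq Ch^2\|\nabla w\|^2,
\]
where $C$ depends only on $Y$ and $r$.
\end{lem}

\begin{proof}
The first bound holds because $0\leq1-\cS\leq1$. If $i$ and $j$ are adjacent nodes, then $\int\min(N_i,N_j)\,\rho\md x\geq h^d/C$. Hence
\[
h^d|w_i-w_j|^2\leq C\int N_i(X)|w-w_i|^2\md a+C\int N_j(X)|w-w_j|^2\md a.
\]
Since $\sum_i\nabla N_i=0$, on each cell $h|\nabla\sum_iw_iN_i|$ is at most $C\sum|w_i-w_j|$. This last sum runs over the adjacent pairs of nodes whose shape functions do not vanish on the cell. Summing over the cells gives the second bound.

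For the third one, note that $w_i$ minimizes $\zeta\mapsto\int N_i(X)|w-\zeta|^2\md a$. It is then enough to apply Poincar\'e's inequality to $w\circ X^{-1}$ on the support of each $N_i$.
\end{proof}

We now evaluate $\cS$ on smooth functions. The $L^2$ bound in \eqref{eq:cons1} below would not survive the multiplication by $\alpha/\tau=\nu/h^2$. The point of \eqref{eq:cons2} is that the missing factor $h$ can be paid for with the dissipation.

\begin{prop}\label{prop:cons}
Let $X$ be admissible, and let $\varphi$ be $\bV$ or $\bg$. Set $R[\varphi]:=\cS\varphi-\bS\varphi$ and $E:=\|X-\bX\|_{H^1}+h^r$. Then, for all $w\in L^2(\T^d)$,
\begin{gather}
\|R[\varphi]\|+h\|\nabla R[\varphi]\|\leq ChE,\label{eq:cons1}\\
|\langle R[\varphi],w\rangle|\leq ChE\,\big(\cD(w)^{1/2}+h\|w\|\big).\label{eq:cons2}
\end{gather}
\end{prop}

\begin{proof}
We use the notation \eqref{eq:Sbar}. By \eqref{eq:close}, the functions $\bar\rho$, $\phi$ and $\tilde\phi$ are bounded in every $C^k$. Define
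\[
\psi:=\phi\circ\bX-\phi\circ X,\qquad\chi:=B_h*\tilde\phi-\phi,\qquad y_i:=G^*(\phi\circ X)_i-\tilde\phi(ih).
\]
Then $\varphi=\psi+\phi\circ X$ and $\bS\varphi=\varphi+\chi\circ\bX$, while $\cS(\phi\circ X)=Gy+(\cA\tilde\phi+\phi+\chi)\circ X$. Therefore
\[
R[\varphi]=(\cS-1)\psi+(\chi\circ X-\chi\circ\bX)+Gy+(\cA\tilde\phi)\circ X=:R_1+R_2+R_3+R_4.
\]
We check \eqref{eq:cons1} and \eqref{eq:cons2} for each of the four terms.

For $R_1$, the chain rule gives $\|\psi\|_{H^1}\leq CE$, so $\cD(\psi)\leq Ch^2E^2$. Both bounds follow from Lemma \ref{lem:dissip} and from $|\langle R_1,w\rangle|\leq\cD(\psi)^{1/2}\cD(w)^{1/2}$.

For $R_2$, the evenness of $B$ gives $\|\chi\|_{C^2}\leq Ch^2$. Thus $\|R_2\|_{H^1}\leq Ch^2E$, which is enough.

For $R_3$, we first write $(\rho-\bar\rho)\circ X=(\det\nabla X)^{-1}-(\det\nabla\bX)^{-1}+\bar\rho\circ\bX-\bar\rho\circ X$. This shows that $\|\rho-\bar\rho\|\leq CE$. By the definition of $\tilde\phi$, we have $\int N_i\,\bar\rho\,(\phi-\tilde\phi(ih))\md x=0$, whence
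\[
M_i\,y_i=\int N_i\,(\rho-\bar\rho)\,\big(\phi-\tilde\phi(ih)\big)\md x.
\]
Since $|\phi-\tilde\phi(ih)|\leq Ch$ on the support of $N_i$, we get $\|y\|_M\leq ChE$. Then \eqref{eq:G} gives \eqref{eq:cons1}. Next, put $w':=w\circ X^{-1}$. Using $\sum_iN_i(\phi-\tilde\phi(ih))=-\chi-\cA\tilde\phi$, we find
\[
\langle R_3,w\rangle=\sum_iM_i\,y_i\cdot w_i=\int(\rho-\bar\rho)\Big[\sum_iN_i\big(\phi-\tilde\phi(ih)\big)\cdot(w_i-w')-(\chi+\cA\tilde\phi)\cdot w'\Big]\md x.
\]
The bracket is bounded by $Ch\big(\sum_iN_i|w_i-w'|^2\big)^{1/2}+Ch^2|w'|$. The Cauchy--Schwarz inequality yields \eqref{eq:cons2}.

For $R_4$, the bound \eqref{eq:cons1} follows from Lemma \ref{lem:spline}. With $w_h=\sum_iw_iN_i$, we have
\[
\langle R_4,w\rangle=\langle R_4,w-\cS w\rangle+\int(\rho-\bar\rho)\,\cA\tilde\phi\cdot w_h\md x+\int\cA\tilde\phi\cdot\bar\rho\,w_h\md x.
\]
The first two terms are at most $Ch^{r+1}\cD(w)^{1/2}$ and $Ch^{r+1}E\|w\|$. In the third, we split $\bar\rho w_h$ on each cell into its mean and a remainder. By Lemma \ref{lem:spline} and Poincar\'e's inequality, this term is at most $Ch^{r+2}\|w_h\|_{H^1}$. By Lemma \ref{lem:dissip}, this does not exceed $Ch^{r+1}(\cD(w)^{1/2}+h\|w\|)$.
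\end{proof}

It remains to compare the sums in \eqref{eq:p2g} with integrals. We measure regularity at the grid scale by
\[
[g]:=\sum_{j=0}^{r-1}h^j\|\nabla^jg\|_\infty.
\]

\begin{lem}\label{lem:quad}
Let $L\geq1$. Suppose that $X=X^n$ is admissible at time $t_n$, and that $[\nabla X^n]+[V^n]\leq L$. Define the nodal vector $b$ by
\begin{equation}\label{eq:b}
(b,z)_M=-\int\big(P(\nabla X)-P(\nabla\bX)\big):\nabla Gz\md a\qquad\text{for all }z.
\end{equation}
If $h$ is small enough, depending on $L$, then all the masses $m_i^n$ are positive, and
\begin{equation}\label{eq:quad}
u^n=G^*V^n+\zeta,\qquad\gamma^n=G^*\bg+b+\zeta',\qquad\max_i\big(|\zeta_i|+h|\zeta_i'|\big)\leq C_L\theta,
\end{equation}
where the constant $C_L$ may also depend on $L$.
\end{lem}

\begin{proof}
By \eqref{eq:sample}, the three sums in \eqref{eq:p2g} are
\[
Q[N_i\circ X],\qquad Q[(N_i\circ X)\,V^n],\qquad-Q[P(\nabla X)\nabla(N_i\circ X)].
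\]
The three functions are supported in a ball of radius $Ch$. Their derivatives of order $r-1$ are bounded by $C_Lh^{1-r}$, $C_Lh^{1-r}$ and $C_Lh^{-r}$. By Lemma \ref{lem:spline}, the sums differ from the integrals by at most $C_Lh^d\theta$, $C_Lh^d\theta$ and $C_Lh^{d-1}\theta$.

The first two integrals are $M_i$ and $M_i(G^*V^n)_i$. The third one is $O(h^{d-1})$. It equals $M_i(G^*\bg+b)_i$, as one sees by adding and subtracting $P(\nabla\bX)$ and integrating by parts. Finally $\theta\leq hq\to0$, so $m_i^n\geq M_i/2$ for small $h$. Taking quotients gives \eqref{eq:quad}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We define the modulated energy, estimate its variation over one time step, and close the argument by induction. The constants $C$ never depend on the number $L$ of Lemma \ref{lem:quad}. This independence is what allows the induction to close.

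\subsection{Definition of modulated energy}\label{sec:def}

Set $e^n:=X^n-\bX(t_n)$ and $w^n:=V^n-\bV(t_n)$. The relative stored energy is
\[
\pi(F,H):=W(F+H)-W(F)-P(F):H=\int_0^1(1-s)\,D^2W(F+sH)[H,H]\md s,
\]
and the modulated energy is
\[
\cH^n:=\frac12\|w^n\|^2+\int\pi\big(\nabla\bX(t_n),\nabla e^n\big)\md a+\Lambda\|e^n\|^2.
\]
By \eqref{eq:LH}, G\aa rding's inequality holds uniformly in $t$: for all $e\in H^1(\T^d)$,
\begin{equation}\label{eq:garding}
\int D^2W(\nabla Y)[\nabla e,\nabla e]\md a\geq\frac{\lambda_0}2\|\nabla e\|^2-C\|e\|^2.
\end{equation}
If $X^n$ is admissible, the Hessian that appears in $\pi$ is within $O(\mu)$ of $D^2W(\nabla Y)$. We can therefore fix $\mu$ small and $\Lambda$ large, in terms of $Y$ and $W$ only, so that admissibility implies
\begin{equation}\label{eq:coercive}
C^{-1}\cH^n\leq\|w^n\|^2+\|e^n\|_{H^1}^2\leq C\cH^n.
\end{equation}

\subsection{Modulated energy estimate}

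Assume that the hypotheses of Lemma \ref{lem:quad} hold at level $n$, and that $t_{n+1}\leq T$. We drop the index $n$ and write $+$ for $n+1$. Set
\[
\ve:=h^r+C_Lq,\qquad z:=G^*w+\tau b,\qquad\fD:=\alpha\cD(w)+\tau^2\|b\|_M^2.
\]
We insert \eqref{eq:quad} into \eqref{eq:ext} and subtract \eqref{eq:approx}. This gives
\begin{equation}\label{eq:error}
\left\{\begin{array}{l}
e^+=e+\tau Gz+\tau f_1,\\[1mm]
w^+=w-\alpha(1-\cS)w+\tau Gb+\alpha R[\bV]+\tau f_2,
\end{array}\right.
\end{equation}
where
\[
f_1=R[\bV]+\tau R[\bg]+G(\zeta+\tau\zeta')+O(h^r),\qquad f_2=R[\bg]+G(\nu h^{-2}\zeta+\zeta')+O(h^r).
\]
By \eqref{eq:G}, \eqref{eq:cons1}, \eqref{eq:quad} and the definition of $q$,
\begin{equation}\label{eq:f}
\|f_1\|_{H^1}^2+\|f_2\|^2\leq C(\cH+\ve^2).
\end{equation}
Next, \eqref{eq:b} and \eqref{eq:G} give $h\|b\|_M\leq C\|\nabla e\|$. Since $\tau\leq h$, we deduce that
\begin{equation}\label{eq:crude}
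h^2\|b\|_M^2+\cD(w)+\fD+\|z\|_M^2\leq C\cH,\qquad\|e^+\|_{H^1}^2\leq C(\cH+\ve^2).
\end{equation}
Finally $Gz=\cS w+\tau Gb$, so Lemma \ref{lem:dissip} and \eqref{eq:G} give
\begin{equation}\label{eq:gradz}
h^2\|\nabla Gz\|^2\leq C\big(\cD(w)+\tau^2\|b\|_M^2\big),
\end{equation}
with a constant depending only on $Y$ and $r$. For the rest of this subsection, we assume in addition that $X^+$ is admissible at time $t_{n+1}$.

\paragraph{Estimate of the kinetic energy.} Let $y:=\tau Gb-\alpha(1-\cS)w$. The operator $J(z',w'):=Gz'+(1-\cS)^{1/2}w'$ satisfies $JJ^*=\cS+(1-\cS)=1$, so it has norm $1$. Since $y=J(\tau b,-\alpha(1-\cS)^{1/2}w)$, we get
\[
\|y\|^2\leq\tau^2\|b\|_M^2+\alpha^2\cD(w)\leq\fD.
\]
On the other hand, $\langle w,y\rangle=\tau(b,G^*w)_M-\alpha\cD(w)=\tau(b,z)_M-\fD$. Therefore
\begin{equation}\label{eq:kin}
\frac12\|w+y\|^2-\frac12\|w\|^2\leq\tau(b,z)_M-\frac12\fD.
\end{equation}

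\paragraph{Estimate of the consistency terms.} We have $w^+=w+y+\alpha R[\bV]+\tau f_2$. Proposition \ref{prop:cons} gives
\[
\alpha\,|\langle R[\bV],w+y\rangle|\leq C\sqrt\alpha\,hE\,\fD^{1/2}+C\alpha h^2E\|w\|,\qquad\|\alpha R[\bV]\|^2\leq C\alpha h^2E^2.
\]
Here $E^2\leq C(\cH+\ve^2)$ and $\alpha h^2=\nu\tau\leq C\tau$. The terms that contain $f_2$ are bounded with \eqref{eq:f} and \eqref{eq:crude}. By Young's inequality,
\begin{equation}\label{eq:consterm}
\frac12\|w^+\|^2-\frac12\|w+y\|^2\leq\frac18\fD+C\tau(\cH+\ve^2).
\end{equation}

\paragraph{Estimate of the elastic energy.} All the matrices involved lie within $3\mu$ of the range of $\nabla Y$. The integral form of $\pi$ shows that replacing $\nabla\bX^+$ by $\nabla\bX$ in $\pi(\nabla\bX^+,\nabla e^+)$ costs at most $C\tau|\nabla e^+|^2$. Taylor's formula in the second argument then gives
\[
\pi(\nabla\bX,\nabla e^+)-\pi(\nabla\bX,\nabla e)\leq\big(P(\nabla X)-P(\nabla\bX)\big):\nabla(e^+-e)+C|\nabla(e^+-e)|^2,
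\]
where this last constant depends only on $Y$ and $W$. We integrate and use \eqref{eq:b} and \eqref{eq:error}--\eqref{eq:gradz}. The result is
\begin{equation}\label{eq:pot}
\int\big(\pi(\nabla\bX^+,\nabla e^+)-\pi(\nabla\bX,\nabla e)\big)\md a\leq-\tau(b,z)_M+C\tau(\cH+\ve^2)+\mathcal T,
\end{equation}
where
\[
\mathcal T:=C_1\frac{\tau^2}{h^2}\big(\cD(w)+\tau^2\|b\|_M^2\big)
\]
and $C_1$ depends only on $Y$, $W$ and $r$.

The term $\mathcal T$ is the energy created by the explicit step. We now fix $c\leq\frac12$ such that $32\,C_1c^2\leq1$. By \eqref{hyp:cfl}, either $\tau\leq2c\sqrt\alpha\,h$ or $\tau\leq2C_0h^2$. In the first case, $\mathcal T\leq\fD/8$. In the second case, $\mathcal T\leq C\tau\cH$ by \eqref{eq:crude}.

\paragraph{Modulated energy estimate.} Since $\|e^+-e\|\leq\tau(\|z\|_M+\|f_1\|)$, the term $\Lambda\|e\|^2$ increases by at most $C\tau(\cH+\ve^2)$. We add this bound to \eqref{eq:kin}, \eqref{eq:consterm} and \eqref{eq:pot}. The terms $\pm\tau(b,z)_M$ cancel, and we obtain
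\begin{equation}\label{eq:modulated}
\cH^{n+1}+\frac14\fD^n\leq(1+C\tau)\,\cH^n+C\tau\ve^2.
\end{equation}

\subsection{Conclusion}

Consider the following property:
\begin{center}
$(\mathcal P_n)$\qquad for all $k\leq n$, $X^k$ is admissible at time $t_k$, and $[\nabla X^k]+[V^k]\leq L$.
\end{center}
We show that it holds whenever $t_n\leq T$, for a suitable $L$ and for $h$ small in terms of $L$.

Put $\omega:=h^{d/2}(h+\sqrt\nu)$. If $r\geq1+d/2$, then $h^r\leq\omega$. The only other case is $(d,r)=(3,2)$, where the additional assumption gives $\nu\geq h/C_0$. Thus $h^r\leq C\omega$ in all cases. Together with \eqref{hyp:q}, this shows that, for fixed $L$ and small $h$,
\begin{equation}\label{eq:small}
\ve\leq C\omega,\qquad C_L\theta\leq h,\qquad h^{-d/2}\ve\to0\quad\text{as }h\to0.
\end{equation}
Since $e^0=w^0=0$, the property $(\mathcal P_0)$ holds for large $L$. Assume $(\mathcal P_n)$, with $t_{n+1}\leq T$. By Lemma \ref{lem:quad}, the pair $(X^{n+1},V^{n+1})$ is well defined.

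\paragraph{Step 1: Energy bounds.} The estimate \eqref{eq:modulated} holds at the levels $k<n$, and $\fD^n\leq C\cH^n$ by \eqref{eq:crude}. As $\cH^0=0$, the discrete Gr\"onwall lemma and \eqref{eq:crude} give
\begin{equation}\label{eq:gronwall}
\max_{k\leq n}\cH^k+\sum_{k\leq n}\fD^k+\|e^{n+1}\|_{H^1}^2\leq C\ve^2.
\end{equation}

\paragraph{Step 2: Lipschitz bound on the grid velocity.} By \eqref{eq:crude} and \eqref{eq:gradz}, we have both $h^2\|\nabla z_h^k\|^2\leq C\cH^k$ and $\nu\tau\|\nabla z_h^k\|^2=\alpha h^2\|\nabla z_h^k\|^2\leq C\fD^k$. With \eqref{eq:inv}, \eqref{eq:small} and \eqref{eq:gronwall}, this yields
\[
\sum_{k\leq n}\tau\|\nabla z_h^k\|_\infty^2\leq\frac{C\ve^2}{h^d(h^2+\nu)}\leq C.
\]
At each level, $\hat u=G^*(\bV+\tau\bg)+(\zeta+\tau\zeta')+z$. The values of the first term at adjacent nodes differ by $O(h)$, because $(\bV+\tau\bg)\circ X^{-1}$ is uniformly Lipschitz. The second term is $O(h)$ by \eqref{eq:small}. Hence $\ell_k:=\|\nabla\hat u_h^k\|_\infty$ satisfies
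\begin{equation}\label{eq:lip}
\sum_{k\leq n}\tau\,\ell_k\leq C.
\end{equation}

\paragraph{Step 3: Regularity of the deformation.} For $1\leq j\leq r$, let $K_j^k:=h^{j-1}\|\nabla^jX^k\|_\infty$. We differentiate \eqref{eq:ext} with Fa\`a di Bruno's formula and use \eqref{eq:inv}. This gives
\[
K_j^{k+1}\leq(1+C\tau\ell_k)\,K_j^k+C\tau\ell_k\,\big(K_1^k+\dots+K_{j-1}^k+1\big)^j.
\]
By \eqref{eq:lip} and induction on $j$, we get $[\nabla X^k]\leq L_1$ for all $k\leq n+1$, where $L_1$ does not depend on $L$.

\paragraph{Step 4: Regularity of the velocity.} For $k\leq n$, the bounds \eqref{eq:G}, \eqref{eq:quad}, \eqref{eq:crude}, \eqref{eq:small} and \eqref{eq:gronwall} imply
\[
\max_i|u_i^k|\leq C+Ch^{-d/2}\ve\leq C,\qquad\max_i|\gamma_i^k|\leq C+Ch^{-1-d/2}\ve\leq C\big(1+\sqrt{\alpha/\tau}\big).
\]
Thus $|\alpha u_i^k+\tau\gamma_i^k|\leq C(\alpha+\tau)$. By Step 3, $[z'_h\circ X^k]\leq C\max_i|z_i'|$ for every nodal vector $z'$. Then \eqref{eq:ext} gives
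\[
[V^{k+1}]\leq(1-\alpha)[V^k]+C(\alpha+\tau).
\]
It follows that $[V^k]\leq\max([V^0],C)+CT\leq L_2$ for all $k\leq n+1$, where $L_2$ does not depend on $L$. We choose $L:=L_1+L_2$.

\paragraph{Step 5: Admissibility.} Step 3 gives $\|\nabla^2e^{n+1}\|_\infty\leq C/h$. Comparing $\nabla e^{n+1}$ with its means on cubes of side $sh$, where $0<s<1$, we get from \eqref{eq:gronwall}
\[
\|\nabla e^{n+1}\|_\infty\leq Cs+C(sh)^{-d/2}\ve.
\]
We fix $s$ so that the first term is at most $\mu/2$. By \eqref{eq:small}, the second term is then at most $\mu/2$ for small $h$. This proves $(\mathcal P_{n+1})$. None of the smallness conditions on $h$ depends on $n$.

\paragraph{Step 6: Back to the particles.} We now know that $\cH^n\leq C\ve^2$ whenever $t_n\leq T$. Let $g$ be $e^n$, $\nabla e^n$ or $w^n$. Then $\|g\|\leq C\ve$ by \eqref{eq:coercive}, and $\|\nabla^{r-1}g\|_\infty\leq CLh^{1-r}$ by $(\mathcal P_n)$. Since $L$ is now fixed and $\theta\leq q$, Lemma \ref{lem:spline} gives
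\[
Q[|g|^2]^{1/2}\leq C\ve+CL\theta=O(h^r+q).
\]
In view of \eqref{eq:sample} and \eqref{eq:close}, this proves \eqref{eq:rate}.\qed

\section{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

We follow Strang \cite{STR}, and expand in the three small parameters $\lambda:=(h,\tau,\nu-\nu_0)$.

\subsection{The linearized system}

We write \eqref{eq:lim} as a first order system in time and linearize it at $U_0:=(Y,\partial_tY)$. This gives the operator
\[
\mathcal L(\xi,\eta):=\Big(\partial_t\xi-\eta,\ \ \partial_t\eta-\dv(\mathbb A\nabla\xi)-\nu_0\dv\big(\sigma\nabla\eta\,(\nabla Y^T\nabla Y)^{-1}+\mathbb B\nabla\xi\big)\Big),
\]
where $\mathbb A:=D^2W(\nabla Y)$ and $\mathbb B$ is a smooth tensor field.

\begin{lem}\label{lem:linear}
For every $f\in C^\infty([0,T]\times\T^d)$, the system $\mathcal L(\xi,\eta)=f$ has a smooth periodic solution on $[0,T]$ which vanishes at $t=0$.
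\end{lem}

\begin{proof}
We use Fourier--Galerkin approximations. It suffices to bound them in $H^{k+1}\times H^k$ for every $k$, since regularity in time then follows from the equations.

If $\nu_0>0$, we differentiate $\|\xi\|_{H^{k+1}}^2+\|\eta\|_{H^k}^2$ in time. The viscous term produces a negative multiple of $\|\nabla\eta\|_{H^k}^2$. All the other terms are bounded by $C(1+\|\xi\|_{H^{k+1}}+\|\eta\|_{H^{k+1}})(\|\xi\|_{H^{k+1}}+\|\eta\|_{H^k})$. Young's and Gr\"onwall's inequalities give the bound.

If $\nu_0=0$, we differentiate instead
\[
\sum_{|\beta|\leq k}\Big(\|\partial^\beta\eta\|^2+\int\mathbb A[\nabla\partial^\beta\xi,\nabla\partial^\beta\xi]\md a+\Lambda'\|\partial^\beta\xi\|^2\Big).
\]
By \eqref{eq:garding}, this is equivalent to $\|\xi\|_{H^{k+1}}^2+\|\eta\|_{H^k}^2$ for large $\Lambda'$. The terms of highest order cancel because $\mathbb A$ is symmetric. The commutators $\dv([\partial^\beta,\mathbb A]\nabla\xi)$ are bounded in $L^2$ by $C\|\xi\|_{H^{k+1}}$. Gr\"onwall's inequality applies again.
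\end{proof}

\subsection{Construction of the correctors}

Let $U=(\bX,\bV)$ be close to $U_0$ in $C^1$ and depend smoothly on $(t,a)$ and on finitely many parameters. Let $\varphi$ depend smoothly on the same variables. Formula \eqref{eq:Sbar} makes sense for all real $h$ near $0$. It defines a function $\bS\varphi$ which is smooth in all the variables, even in $h$, and equal to $\varphi$ at $h=0$. Hence $h^{-2}(\bS-1)\varphi$ is also smooth up to $h=0$.

Let us compute its value there. From $B_h*\phi=\phi+\frac\sigma2h^2\Delta\phi+O(h^4)$, we get
\[
B_h*\tilde\phi-\phi=\frac{\sigma h^2}2\Big(\Delta\phi+\frac{\Delta(\bar\rho\phi)-\phi\,\Delta\bar\rho}{\bar\rho}\Big)+O(h^4)=\frac{\sigma h^2}{\bar\rho}\dv(\bar\rho\nabla\phi)+O(h^4).
\]
The expression $\Delta(\bar\rho\phi)-\phi\Delta\bar\rho$ is the diffusion operator found in \cite{CRE}. Going back to the label $a$, we obtain
\begin{equation}\label{eq:diffusion}
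h^{-2}(\bS-1)\varphi\,\big|_{h=0}=\sigma\dv\big(\nabla\varphi\,(\nabla\bX^T\nabla\bX)^{-1}\big).
\end{equation}

Functions on $[0,T]$ are extended smoothly to a slightly longer interval. Since $\alpha/\tau=\nu/h^2$, the remainders in \eqref{eq:approx}, divided by $\tau$, are the two components of
\[
\mathcal F(U,\lambda):=\int_0^1\partial_tU(t+s\tau)\md s-\Big(\bS(\bV+\tau\bg),\ \ \bS\bg+\nu h^{-2}(\bS-1)\bV\Big).
\]
This function is smooth in $(t,a,\lambda)$ near $\lambda=0$, and in the parameters on which $U$ depends. By \eqref{eq:diffusion}, the equation $\mathcal F(U,0)=0$ is exactly \eqref{eq:lim}.

We construct by induction polynomials $U^{(m)}=U_0+\sum_{1\leq|\beta|\leq m}\lambda^\beta U_\beta$, with smooth coefficients, such that
\[
\mathcal F(U^{(m)},\lambda)=O(|\lambda|^{m+1})\qquad\text{in every }C^k([0,T]\times\T^d).
\]
This holds for $m=0$. If it holds for $m$, Taylor's formula gives
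\[
\mathcal F(U^{(m)},\lambda)=\sum_{|\beta|=m+1}\lambda^\beta f_\beta+O(|\lambda|^{m+2}),
\]
with smooth periodic $f_\beta$. Adding $\sum_{|\beta|=m+1}\lambda^\beta U_\beta$ to $U^{(m)}$ changes $\mathcal F$ by $\sum_{|\beta|=m+1}\lambda^\beta\mathcal LU_\beta+O(|\lambda|^{m+2})$. It is therefore enough to solve $\mathcal LU_\beta=-f_\beta$ with $U_\beta(0)=0$, by Lemma \ref{lem:linear}.

Our assumptions give $|\lambda|\leq Ch^\kappa$. We fix $m$ with $\kappa(m+1)\geq r$ and take $(\bX,\bV):=U^{(m)}$. Then \eqref{eq:approx} holds. Finally, $\mathcal F(U_0,\lambda)$ is even in $h$, so $f_{(1,0,0)}=0$ and we may take $U_{(1,0,0)}=0$. Every other nonconstant monomial is $O(h^2+\tau+|\nu-\nu_0|)$, which gives \eqref{eq:close}.\qed

\appendix

\section{Proof of Lemma \ref{lem:spline}}\label{app:spline}

We first consider $\cA$ on $\R^d$, with $h=1$. The Fourier transform of $B$ is $\prod_j(\sin(\xi_j/2)/(\xi_j/2))^{r+1}$, which vanishes to order $r+1$ on $2\pi\Z^d\setminus\{0\}$. By Poisson's summation formula, $\cA$ annihilates the polynomials of degree at most $r$, as observed by Schoenberg \cite{SCH}.

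Let $\phi$ be a polynomial of degree $r+1$. Then $\phi(\cdot+y)-\phi$ has degree at most $r$, so that for all $x$ and $y$,
\[
\cA\phi(x-y)=\cA[\phi(\cdot+y)](x-y)=\sum_i\phi(i+y)\,B(x-y-i)-(B*\phi)(x).
\]
The right-hand side has mean zero over $y\in[0,1]^d$. Thus $\cA\phi$ has mean zero on every cell. The first assertion follows by scaling, after a Taylor expansion to degree $r+1$ at the center of a cell.

For the second assertion, consider the cube of side $\delta$ centered at $a_p$. On this cube, $g$ is within $C\delta^{r-1}\|\nabla^{r-1}g\|_\infty$ of its Taylor polynomial of degree $r-2$. Equivalence of norms on polynomials, followed by a sum over $p$, gives the bound on $Q[|g|^2]$.

Finally, in one periodic variable, the Euler--Maclaurin formula bounds the error of the rectangle rule by $C\delta^{r-1}\|g^{(r-1)}\|_{L^1}$. We replace sums by integrals in one variable after another. Since $\delta\leq h$, the support condition provides the factor $h^d$.\qed

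\section{Proof of Proposition \ref{prop:neg}}\label{app:neg}

Let $\ell:=\delta/h=2/(2j+1)$ and $\beta(y):=\sum_{p\in\Z}B(y+p\ell)$. The function $\beta$ is positive, $C^1$ and $\ell$-periodic. It is not constant, because the Fourier transform of $B$ does not vanish at $2\pi/\ell=(2j+1)\pi$. We choose $y_0$ with $\beta'(y_0)\neq0$, and take $a_p:=hy_0+p\delta$. The first step of the scheme gives
\[
m_i^0=\delta\,\beta(y_0-i),\qquad\hat u_i^0=\tau\gamma_i^0=-c'\,W'(1)\,\frac{\beta'(y_0-i)}{\beta(y_0-i)}.
\]
These values depend only on the parity of $i$, and $\hat u_0^0\neq0$. Hence $\sum_im_i^0|\hat u_i^0|^2$ is a positive number independent of $h$. On the other hand,
\[
\sum_im_i^0|\hat u_i^0|^2=\tau\sum_im_i^0\gamma_i^0\hat u_i^0=-W'(1)\,\delta\sum_p\tau\,(\hat u_h^0)'(a_p)=-W'(1)\,\delta\sum_p(F_p^1-1)\leq|W'(1)|\,\mathrm{Err}.
\]
So $\mathrm{Err}$ is bounded away from $0$.\qed

\end{document}
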